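\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Critical dimension of dual amplitudes\\ of Lovelace--Shapiro type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\begin{center}{\bf Abstract}\end{center}
The Lovelace--Shapiro amplitude for pion scattering is shown to have nonnegative partial waves at all its poles in four dimensions, a question which goes back to 1969. More generally, when the Adler condition holds and the intercept $\alpha_0$ lies in $[\frac12,1]$, the critical dimension is exactly $2(1+4\alpha_0)/(2-\alpha_0)$, as suggested by computations of Bianchi, Consoli and Di Vecchia. These results follow from a sharp positivity theorem for the Gegenbauer coefficients of a two-parameter family of polynomials with equally spaced zeros. The same theorem gives the exact critical dimension of the hypergeometric amplitude on an open set of parameters. The proof uses neither the no-ghost theorem nor computer algebra.

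\medskip
\textbf{MSC2020:} 33C45; 42A82; 81U20; 81T30
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Dual amplitudes, of which the first example is due to Veneziano \cite{Ven}, describe the exchange of infinitely many resonances. Their residues are polynomials in the cosine of the scattering angle. In $D$ space-time dimensions, the coefficients of such a polynomial in the Gegenbauer basis, called its partial waves, should be sums of squares of couplings, and a negative coefficient signals a \textit{ghost}. The largest dimension without ghosts is called the critical dimension. For the amplitudes of the bosonic string and of the superstring, the no-ghost theorem \cite{Bro,GT} gives positivity up to $D=26$ and $D=10$. Other dual amplitudes come with no such theorem, and infinitely many inequalities have to be proved directly.
\textbf{We determine here the critical dimension of a two-parameter family of dual amplitudes which contains the pion amplitude of Lovelace and Shapiro.}
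Only four-point amplitudes at tree level are considered.

The Lovelace--Shapiro amplitude \cite{Lov,Sha} is
\begin{equation}\label{eq:LS}
\mathcal A(s,t)=-\frac{\Gamma(1-\alpha(s))\,\Gamma(1-\alpha(t))}{\Gamma(1-\alpha(s)-\alpha(t))}\,,\qquad \alpha(s)=\alpha_0+s\,.
\end{equation}
The Adler condition ties the intercept to the mass $m$ of the external particles by $m^2=\frac12-\alpha_0$. Massless pions correspond to $\alpha_0=\frac12$ and the Neveu--Schwarz model to $\alpha_0=1$. The signs of the partial waves were already discussed by Shapiro \cite{Sha}, and their asymptotics by Frampton and Nambu \cite{FN}. The amplitude now serves as a benchmark in the bootstrap of large $N$ QCD \cite{AR,FPRS}. Bianchi, Consoli and Di Vecchia \cite{BCD} obtained from the first two poles the necessary condition
\begin{equation}\label{eq:Dc}
D\le \frac{2(1+4\alpha_0)}{2-\alpha_0}\,.
\end{equation}
At the values of $\alpha_0$ where this bound equals $4,5,\dots,10$, they examined about twenty levels and found no further ghost. They also realized the case $\alpha_0=\frac12$ inside the Neveu--Schwarz model, by means of internal momenta, and argued for unitarity on this basis. However, the incoming and outgoing internal momenta differ, so that the no-ghost theorem does not fix the signs of the partial waves. Indeed, the same realization exists for $D=5$, where \eqref{eq:Dc} fails.

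Direct proofs of positivity are recent. Arkani-Hamed, Eberhardt, Huang and Mizera \cite{AEHM} treated the superstring for $D\le6$ and the bosonic string for $D\le10$ with a double contour integral. Mansfield and Spradlin \cite{MS} applied this method to the hypergeometric amplitude of \cite{CR} and found a large region of positivity, without determining the critical dimension. Sharp results have been proved directly at three points of the parameter space. Mansfield \cite{Man} reached $D=10$ for the superstring and $D=5$ for one hypergeometric amplitude. Chen and Yin \cite{CY} reached $D=26$ for the bosonic string, using a recurrence relation derived from Bessel's equation and a polynomial with $1360$ terms produced by computer.

The residues of all these amplitudes belong to a single family of polynomials $R_d(x;a,b)$, see \eqref{eq:R}, and the three points just mentioned lie on the line $a=0$, where the residues have a definite parity. We prove that, in the whole half-plane $b+3a\le2$ and for every $D\ge4$, the absence of ghosts at the first two levels implies their absence at all levels. The boundary of this half-plane is precisely the Adler condition. Hence \eqref{eq:Dc} is sufficient for $\frac12\le\alpha_0\le1$, and the two results of \cite{Man} are recovered as special cases. We start from the recurrence relation of \cite{CY}, extended to arbitrary $a$, $b$ and $D$. As in that work, the relation has nonnegative coefficients except near one end, where several of its rows must be combined. The new ingredient is an explicit combination, encoded by a quartic polynomial, which does not depend on the spin and works for all the parameters at once.

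Section \ref{sec:res} introduces the residue polynomials and derives the recurrence relation. The leading trajectories and the first five levels are examined in Section \ref{sec:low}. The main result, Theorem \ref{th:main}, is stated and proved in Section \ref{sec:main}. Section \ref{sec:app} draws its consequences for the Lovelace--Shapiro, hypergeometric and Veneziano amplitudes, and Section \ref{sec:out} describes the cases left open. The facts about Gegenbauer polynomials that we need are collected in Appendix \ref{app}.

\section{Properties of the residue polynomials}\label{sec:res}

Throughout, $D\ge4$ is a real number and $n=D-2$. The Gegenbauer polynomials $G_j$ and their orthogonality measure $\nu_D$ are defined in Appendix \ref{app}.

\begin{defi}
A real polynomial is \textit{ghost-free} in dimension $D$ if its coefficients in the basis $(G_j)_{j\ge0}$ are nonnegative. An amplitude is ghost-free if all its residues are.
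\end{defi}

For an integer $d\ge0$, called the level, and real parameters $a$ and $b$, set
\begin{equation}\label{eq:R}
Q_d(Y)=\frac1{d!}\prod_{i=0}^{d-1}(Y+d-1-2i)\,,\qquad
R_d(x;a,b)=Q_d(Mx+a)\,,\qquad M=d-1+b\,.
\end{equation}

\subsection{Relation with the amplitudes and elementary properties}

The cosine $x$ of the scattering angle is defined by $t=-\frac12(s-4m^2)(1-x)$. By the residue at $s=s_0$ we mean the coefficient of $1/(s_0-s)$, and we write $(u)_d=u(u+1)\cdots(u+d-1)$.

\paragraph{Lovelace--Shapiro amplitude.}
The residue of \eqref{eq:LS} at $\alpha(s)=d\ge1$ is $(\alpha_0+t)_d/(d-1)!$. It is a positive multiple of $R_d(x;a,b)$ with
\begin{equation}\label{eq:parLS}
a=3\alpha_0-1+4m^2\,,\qquad b=1-\alpha_0-4m^2\,.
\end{equation}
Under the Adler condition, $a=1-\alpha_0$ and $b=3\alpha_0-1$, so that $b+3a=2$.

\paragraph{Hypergeometric and Veneziano amplitudes.}
The amplitude of \cite{CR} depends on $m^2$ and on a parameter $r>-1$. Its residue at $s=m^2+d$ is $(1+t+r-m^2)_d/(r+1)_d$, see \cite[(2.4)]{MS}. It is a positive multiple of $R_d(x;a,b)$ with
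\begin{equation}\label{eq:parH}
a=1+2r+m^2\,,\qquad b=1-3m^2\,.
\end{equation}
For $r=0$ one gets the Veneziano amplitude $\Gamma(m^2-s)\Gamma(m^2-t)/\Gamma(2m^2-s-t)$. The cases treated in \cite{Man} are $(a,b)=(0,1)$ and $(0,2)$, and the one treated in \cite{CY} is $(a,b)=(0,4)$.

\paragraph{The first two levels.}
One has $R_1=bx+a$ and $2R_2=((b+1)x+a)^2-1$. By \eqref{eq:mom}, both are ghost-free if and only if
\begin{equation}\label{eq:nec}
a\ge0\,,\qquad b\ge0\,,\qquad (D-1)(1-a^2)\le(b+1)^2\,.
\end{equation}
Since $M=s-4m^2$, the condition $b\ge0$ also says that no pole with $d\ge1$ lies below threshold.

\paragraph{Monotonicity.}
If $a'\ge a$ and $b'\ge b>0$, then $R_d(x;a',b')=R_d(\rho x+\sigma;a,b)$ for some $\rho\ge1$ and $\sigma\ge0$. By Lemma \ref{lem:cone}, if $R_d(x;a,b)$ is ghost-free, then so is $R_d(x;a',b')$.

\paragraph{Contiguity relation.}
Isolating the factor $i=0$ in \eqref{eq:R} gives, for $d\ge1$,
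\begin{equation}\label{eq:cont}
d\,R_d(x;a,b)=(Mx+a+d-1)\,R_{d-1}(x;a-1,b+1)\,.
\end{equation}

\paragraph{Residue formula.}
The change of variable $w=e^{2z}$ shows that
\begin{equation}\label{eq:int}
\Res_{z=0}\frac{e^{Yz}}{\sinh^{d+1}z}=2^d\Res_{w=1}\frac{w^{(Y+d-1)/2}}{(w-1)^{d+1}}=Q_d(Y)\,.
\end{equation}

\subsection{Recurrence relation}

Fix $d\ge1$, a spin $0\le j\le d$ and $b>0$. We use the notations
\begin{equation}
N=d-1\,,\qquad \delta=b^2-a^2\,,\qquad \kappa=j(j+n-1)\,,
\end{equation}
and consider the partial waves of all the derivatives of $Q_d$:
\begin{equation}
g_k=\int Q_d^{(k)}(Mx+a)\,G_j(x)\,d\nu_D(x)\,,\qquad k\ge0\,.
\end{equation}
The coefficient of $G_j$ in $R_d$ has the sign of $g_0$. For reasons of degree, $g_k=0$ when $k>d-j$, and $g_{d-j}>0$. Finally, define $w_p$ by $\sinh^2z/z^2=\sum_p w_pz^p$, so that $w_p=2^{p+1}/(p+2)!$ for $p$ even and $w_p=0$ for $p$ odd.

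\begin{prop}[\textbf{Recurrence relation}]\label{prop:rec}
For every $k\ge0$,
\begin{equation}\label{eq:rec}
(B_k-\kappa)\,g_k=\sum_{p\ge1}\big(\Phi_k(p)+\kappa\,w_p\big)\,g_{k+p}\,,
\end{equation}
where $B_k=(d-k)(d-k+n-1)$ and $\Phi_k(p)=v_p\,\psi_k(p)$, with $v_p=2^p/(p+1)!$ and
\begin{subequations}\label{eq:psi}
\begin{align}
\psi_k(p)&=a\big((p+1)N+n-2k\big)&&\text{for $p$ odd,}\\
\psi_k(p)&=\big((p+1)b+2k-n\big)N+\frac{p+1}2\,\delta+\frac{2(k-1)(n-k)}{p+2}&&\text{for $p$ even.}
\end{align}
\end{subequations}
\end{prop}
\begin{proof}
Let $F(z)=\int e^{Mxz}G_j(x)\,d\nu_D(x)$, which is entire. By \eqref{eq:int},
\begin{equation}\label{eq:gres}
g_k=\Res_{z=0}\frac{z^ke^{az}F(z)}{\sinh^{N+2}z}\,.
\end{equation}
The symmetric operator $\mathcal L$ of \eqref{eq:ode} acts on $e^{Mxz}$ as $M^2z^2-z^2\partial_z^2-nz\partial_z$. Therefore
\[
F''+\frac nz\,F'-\Big(M^2+\frac{\kappa}{z^2}\Big)F=0\,.
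\]
Multiply this equation by $W=z^ke^{az}/\sinh^Nz$ and take the residue at $0$. After integration by parts,
\[
\Res_{z=0}\ F\Big[W''-\Big(\frac{nW}z\Big)'-\Big(M^2+\frac\kappa{z^2}\Big)W\Big]=0\,.
\]
Since $W'/W=k/z+a-N\coth z$ and $M^2-N^2-a^2=2bN+\delta$, the bracket equals $-WH_k/\sinh^2z$, where
\begin{align*}
H_k(z)={}&(2bN+\delta)\sinh^2z+aN\sinh2z+(2k-n)\,\frac{N\sinh z\cosh z-a\sinh^2z}{z}\\
&+\big(\kappa+(k-1)(n-k)\big)\frac{\sinh^2z}{z^2}-N(N+1)\,.
\end{align*}
The constant term of $H_k$ is $\kappa-B_k$, and its coefficient of $z^p$ is $\Phi_k(p)+\kappa w_p$ for $p\ge1$. In view of \eqref{eq:gres}, this proves \eqref{eq:rec}.
\end{proof}

\begin{rema}
For $(a,b,D)=(0,4,26)$, relation \eqref{eq:rec} is equivalent to \cite[(14)]{CY}.
\end{rema}

\section{Leading trajectories and low levels}\label{sec:low}

By monotonicity, it will be enough to study the parameters for which the last inequality in \eqref{eq:nec} is saturated. We call $(a,b,n)$ \textit{critical} if
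\begin{equation}\label{eq:crit}
a\ge0\,,\qquad b\ge0\,,\qquad b+3a\le2\,,\qquad n\ge2\,,\qquad (n+1)(1-a^2)=(b+1)^2\,,
\end{equation}
and we set $\beta=n-3b$ and $\gamma=4b-n$, so that $\beta+\gamma=b$.

\begin{lemm}\label{lem:par}
Critical parameters satisfy
\begin{subequations}
\begin{gather}
a^2(n+1)=n-b^2-2b\,,\qquad \delta=n-2b-a^2(n+2)\,,\label{eq:p1}\\
\gamma\ge a(n-2)\ge0\,,\label{eq:p2}\\
a\le\tfrac12\le b\le2\,,\qquad b^2+2b\le n\le4b\,,\qquad -\tfrac14\le\beta\le2\,,\qquad 0\le\delta\le n-\tfrac65\,.\label{eq:p3}
\end{gather}
\end{subequations}
\end{lemm}
\begin{proof}
The identities \eqref{eq:p1} restate the last condition in \eqref{eq:crit}. From $0\le3a\le2-b$ we get $9(1-a^2)\ge(5-b)(b+1)$, hence $(n+1)(5-b)\le9(b+1)$. This is equivalent to $3\gamma\ge(2-b)(n-2)$, which implies \eqref{eq:p2}. Thus $b\ge n/4\ge\frac12$, and so $a\le\frac12$ and $\delta\ge0$. Next, \eqref{eq:p1} gives $n\ge b^2+2b$, whence $-\frac14\le b^2-b\le\beta\le b\le2$. Finally, $\delta\le b^2\le(\sqrt{n+1}-1)^2\le n+2-2\sqrt3<n-\frac65$.
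\end{proof}

\begin{prop}\label{prop:low}
For critical parameters, the coefficient of $G_j$ in $R_d$ is nonnegative when $d-j\le3$, and also when $d\le5$.
\end{prop}
\begin{proof}
Put $c=b+1$ and $h=n+1$. Then $a^2=1-c^2/h$, $\frac32\le c\le3$ and $c^2\le h\le4b+1$. By \eqref{eq:rod}, the coefficient has the sign of the mean value of $Q_d^{(j)}(X+a)$, where $X=Mx$ and $x$ has law $\nu_{D+2j}$. With $y_i=M^2/(h+2i)$, the means of $X^2$ and $X^4$ are $y_j$ and $3y_jy_{j+1}$.

\textit{The case $d-j\le3$.} By \eqref{eq:int}, for $d-j=0,1,2,3$ the polynomial $Q_d^{(j)}(Y)$ is a positive multiple of $1$, $Y$, $Y^2-\frac{d+1}3$, $Y^3-(d+1)Y$ respectively. The first two cases are clear. If $d=j+2$, then $M=j+c$ and, as $c^2\le h$, the mean is
\begin{equation}\label{eq:depth2}
\frac{(j+c)^2}{h+2j}-\frac{c^2}h-\frac j3\ \ge\ \frac{j(j+2b)}{h+2j}-\frac j3=\frac{j\,(j+6b-h)}{3(h+2j)}\ \ge\ 0\,.
\end{equation}
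If $d=j+3$, the mean is $a(3y_j+a^2-j-4)$. It is nonnegative because
\[
3(j+b+2)^2-(j+4)(2j+4b+1)=j^2+(2b+3)j+3b^2-4b+8>0\,.
\]
Three pairs $(d,j)$ with $d\le5$ remain.

\textit{The case $(4,0)$.} Here $24Q_4=Y^4-10Y^2+9$ and $M=c+2$. The mean of this polynomial is $3y_0y_1+(6a^2-10)y_0+(1-a^2)(9-a^2)$. Multiplied by $h^2(h+2)$, it becomes
\[
f(h)=3M^4h+(h+2)\big(c^4-6c^2M^2+(8c^2-4M^2)h\big)\,.
\]
At fixed $b$ this function is concave, since $2c^2<M^2$. At the ends of the interval $[c^2,4b+1]$,
\[
f(c^2)=2c^2(c^2-1)(c-4)^2>0\,,\qquad f(4b+1)=4b\big(48-11b-4b^2+b^3(5-2b)\big)>0\,.
\]

\textit{The case $(5,1)$.} Here $24Q_5'=Y^4-12Y^2+\frac{64}5$ and $M=c+3$. The mean is at least $3y_1y_2+(6a^2-12)y_1-12a^2+\frac{64}5$. Multiplied by $5h(h+2)(h+4)$, this lower bound becomes
\[
\tilde f(h)=15M^4h-30M^2(h+c^2)(h+4)+4(h+2)(h+4)(h+15c^2)\,.
\]
As $M\ge2c$, $M\ge\frac92$ and $h\le9$, we have $\tilde f''=-60M^2+120c^2+24h+48<0$. The values at the ends are again positive:
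\[
\tilde f(c^2)=c^2(c^2-1)(19c^2-180c+433)\,,\qquad \tilde f(4b+1)=b\,(2648-264b+76b^2+105b^3-60b^4)\,.
\]

\textit{The case $(5,0)$.} Here $120Q_5=Y^5-20Y^3+64Y$, with mean
\[
a\big(64-15y_0(4-y_1)+10a^2(y_0-2)+a^4\big)\,.
\]
We have $\frac53y_1\ge y_0\ge y_1\ge(b+4)^2/(4b+3)\ge\frac{36}{11}$. If $y_1\ge4$, every term is nonnegative. Otherwise $15y_0(4-y_1)\le25y_1(4-y_1)\le25\cdot\frac{36}{11}\cdot\frac8{11}<64$.
\end{proof}

\section{The critical dimension}\label{sec:main}

\begin{theo}\label{th:main}
Let $D\ge4$ and $b+3a\le2$. The polynomials $R_d(x;a,b)$ are ghost-free in dimension $D$ for all $d\ge0$ if and only if
\[
a\ge0\,,\qquad b\ge0\,,\qquad (D-1)(1-a^2)\le(b+1)^2\,.
\]
\end{theo}

The proof occupies this section. In the next two subsections the parameters are critical and $d\ge6$, so that $N\ge5$. The bounds of Lemma \ref{lem:par} are used freely.

\subsection{Positivity for the derivatives}

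\begin{lemm}\label{lem:bulk}
One has $\Phi_k(p)\ge0$ for $k,p\ge1$ with $k+p\le d$, and $\Phi_0(p)\ge0$ for $p\neq2$. Moreover, $g_k\ge0$ for all $k\ge1$.
\end{lemm}
\begin{proof}
For $p$ odd the signs are clear, since $k\le N$. Let $p$ be even and $k\ge1$. The coefficient of $N$ in $\psi_k(p)$ is at least $2k-\beta\ge0$, and $\delta\ge0$. The last term of $\psi_k(p)$ is nonnegative if $k\le n$. If $k>n$, its absolute value is at most $(k-n)N$, which is less than the first term. For $k=0$ and $p\ge4$ even, $\psi_0(p)\ge bN-n/3\ge0$.

For $k<d-j$ we have $B_k>\kappa$. The last assertion thus follows from \eqref{eq:rec} by descending induction on $k$, starting from $g_{d-j}>0$.
\end{proof}

The only coefficient which can be negative is therefore
\begin{equation}\label{eq:neg}
\Phi_0(2)=-\tfrac23\beta(N-1)-a^2(n+2)\,,
\end{equation}
where \eqref{eq:p1} has been used.

\subsection{A quartic multiplier}

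To remove this term, we add the rows $k=0,1,2,4$ of \eqref{eq:rec} with weights $\varphi_k$ defined by
\begin{equation}\label{eq:phi}
\varphi(z)=\sum_k\varphi_kz^k=K+2az-\mu z^2+\frac\mu5\,z^4\,,\qquad K=N+n-2\,,\qquad \mu=\max\Big\{0,\ \frac{2\beta}3+\frac{2a\gamma}5\Big\}\,.
\end{equation}
Note that $K\ge N\ge5$ and $0\le\mu\le\frac23(\beta+\gamma)\le\frac43<\frac K3$. The result is
\begin{equation}\label{eq:comb}
K(B_0-\kappa)\,g_0=\sum_{p=1}^d\big(E(p)+\kappa\,e(p)\big)\,g_p\,,
\end{equation}
where
\begin{equation}
E(p)=\sum_{k<p}\varphi_k\,\Phi_k(p-k)-\varphi_pB_p\,,\qquad e(p)=\sum_{k\le p}\varphi_k\,w_{p-k}\,.
\end{equation}
Neither $E(p)$ nor $e(p)$ depends on the spin.

\begin{prop}\label{prop:mult}
For $1\le p\le d$, one has $e(p)\ge0$ and $E(p)\ge0$.
\end{prop}
\begin{proof}
For $p$ odd, $e(p)=2aw_{p-1}$. Next, $e(2)=\frac K3-\mu$ and $e(4)=\frac2{15}(\frac K3-\mu)$. For $p\ge6$ even, $w_{p-2}/w_{p-4}=\frac4{p(p-1)}<\frac15$, so that $e(p)\ge Kw_p$. All these numbers are nonnegative.

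We turn to $E(p)$, noting that $B_1=N(K+1)$, $B_2=(N-1)K$ and $B_4=(N-3)(K-2)$. Terms which are nonnegative by Lemma \ref{lem:bulk} are dropped when they are not needed.

\textit{The cases $p=1,2,3,5$.} From \eqref{eq:psi}, \eqref{eq:p2} and \eqref{eq:neg},
\begin{align*}
E(1)&=a(nK-2N)\ge0\,,\\
E(2)&=K(N-1)\big(\mu-\tfrac23\beta\big)-a^2(n-2)(K+2)\ge a\gamma\big(\tfrac85K-K-2\big)\ge0\,,\\
E(3)&\ge a\big(\tfrac K3(4N+n)-\mu(2N+n-4)\big)\ge0\,,\\
E(5)&\ge\tfrac{2a}{45}K(6N+n)-\tfrac{a\mu}{15}(14N+2n+4)\ge\tfrac{2a}{45}(2N+n-8)\ge0\,.
\end{align*}

\textit{The case $p=4$.} Here
\[
E(4)=K\Phi_0(4)+2a\Phi_1(3)-\mu\big(\Phi_2(2)+\tfrac15B_4\big)\,.
\]
There is nothing to prove if $\mu=0$, so let $\mu=\frac23\beta+\frac25a\gamma>0$. Set $S=\frac23(4-\beta)+\frac15(N-3)$. Since $\delta\le n-2+\frac45$, $\beta\le2$ and $N\ge5$,
\[
\Phi_2(2)+\tfrac15B_4=\tfrac23(4-\beta)N+\delta+\tfrac13(n-2)+\tfrac15(N-3)(K-2)\le KS\,.
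\]
Also, $2a\Phi_1(3)=\frac83a^2K-2a^2(n-2)\ge K(\frac83a^2-\frac25a\gamma)$. Hence
\begin{equation}\label{eq:E4}
\frac{E(4)}K\ge\Phi_0(4)+\frac83a^2-\frac23\beta S-\frac25a\gamma(S+1)\,.
\end{equation}
With $b=\beta+\gamma$ and $n=4\beta+3\gamma$, the identities \eqref{eq:p1} give
\begin{align*}
\Phi_0(4)&=\tfrac2{15}\big((\beta+2\gamma)N+\tfrac{11}3\beta+\tfrac32\gamma\big)-\tfrac13a^2(n+2)\,,\\
\beta(2-\beta)&=a^2(n+1)+\gamma(2b-1-\gamma)\,,
\end{align*}
and consequently
\[
\Phi_0(4)+\frac83a^2-\frac23\beta S=\gamma\Big(\frac{4N+3}{15}-\frac49(2b-1-\gamma)\Big)-\frac79a^2(n-2)\,.
\]
Insert this in \eqref{eq:E4} and use $a^2(n-2)\le a\gamma$, $2b-1-\gamma\le3-6a$ and $S\le\frac{17}6+\frac15(N-3)$. As $a\le\frac12$, we obtain
\[
\frac{E(4)}K\ge\gamma\Big(\frac{4N-17}{15}+\frac{16a}{45}-\frac{2a(N-3)}{25}\Big)\ge\gamma\,\frac{17N-76}{75}\ge0\,.
\]

\textit{The cases $6\le p\le d$.} We have $E(p)\ge K\Phi_0(p)+\mu\,v_{p-2}\,T(p)$, where
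\[
T(p)=\frac{(p-1)(p-2)}{20}\,\psi_4(p-4)-\psi_2(p-2)\,.
\]
For $p=6$, the bounds $\delta\le n-2b$ and $8-n\le(2-b)(4+b)\le6(2-b)$ yield
\[
T(6)=(4-2b)N-\delta+\tfrac76n-\tfrac{16}3\ge(4-2b)(N-1)-\tfrac16(8-n)\ge(2-b)(2N-3)\ge0\,.
\]
For $p=7$, one finds $T(7)=a(\frac n2-8)\ge-7a$, whereas $K\Phi_0(7)=\frac1{14}K(8N+n)\,av_5\ge15av_5$. Since $7\mu<15$, this gives $E(7)\ge0$. For $p\ge8$, one has $T(p)\ge2\psi_4(p-4)-\psi_2(p-2)$. When $p$ is odd, this lower bound is $a\big((p-5)N+n-12\big)\ge0$. When $p$ is even, it is
\[
\big((p-5)b+12-n\big)N+\frac{p-5}2\,\delta+\frac{12(n-4)}{p-2}-\frac{2(n-2)}p\ \ge\ 4N-4-\frac32\ >\ 0\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

The conditions are necessary by \eqref{eq:nec}. Suppose that they hold. Then $a\le\frac23$, so $b'=\sqrt{(D-1)(1-a^2)}-1$ satisfies $0<b'\le b$, and $(a,b',n)$ is critical. By monotonicity we may assume that $b=b'$.

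Proposition \ref{prop:low} settles the levels $d\le5$ and the spin $j=d$. For $d\ge6$ and $j<d$, the right-hand side of \eqref{eq:comb} is nonnegative by Lemma \ref{lem:bulk} and Proposition \ref{prop:mult}. Since $K(B_0-\kappa)>0$, we conclude that $g_0\ge0$. \qed

\section{Consequences for the amplitudes}\label{sec:app}

\subsection{The Lovelace--Shapiro amplitude}

\begin{theo}\label{th:LS}
Let $D\ge4$ and $m^2=\frac12-\alpha_0$. The amplitude \eqref{eq:LS} is ghost-free in dimension $D$ if and only if
\[
\tfrac12\le\alpha_0\le1\qquad\text{and}\qquad D\le\frac{2(1+4\alpha_0)}{2-\alpha_0}\,.
\]
In particular, the amplitude for massless pions has critical dimension $4$.
\end{theo}
\begin{proof}
Apply Theorem \ref{th:main} with $a=1-\alpha_0$ and $b=3\alpha_0-1$. Its conditions read $\frac13\le\alpha_0\le1$ and $(D-1)(2-\alpha_0)\le9\alpha_0$. The latter is \eqref{eq:Dc}, and it forces $\alpha_0\ge\frac12$ when $D\ge4$.
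\end{proof}

The residues of the $\pi\pi$ amplitudes of isospin $0$ and $1$ are positive multiples of the even and odd parts of $R_d$, and the amplitude of isospin $2$ has no pole in $s$. The positivity thus holds in every isospin channel.

The next result allows one to drop the Adler condition.

\begin{prop}\label{prop:sub}
Let $D\in\{4,\dots,9\}$. If $a\ge0$, $b\ge0$ and $a+b\ge\sqrt D-1$, then every $R_d(x;a,b)$ is ghost-free in dimension $D$.
\end{prop}
\begin{proof}
Let $b_0=\sqrt D-1\le2$ and $d\ge1$. By Theorem \ref{th:main}, $R_d(x;0,b_0)$ is ghost-free in dimensions $D$ and $D+1$. If $b\ge b_0$, monotonicity concludes. Otherwise put $\rho=(d-1+b)/(d-1+b_0)\in[0,1)$. By Lemma \ref{lem:sub}, the polynomial $R_d(1-\rho+\rho x;0,b_0)=R_d(x;b_0-b,b)$ is ghost-free in dimension $D$. Since $a\ge b_0-b$, monotonicity concludes for $b>0$, and the case $b=0$ follows by continuity.
\end{proof}

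\begin{coro}
In dimension $4$, the amplitude \eqref{eq:LS} is ghost-free whenever $m^2\ge0$ and $\frac12\le\alpha_0\le1-4m^2$. For $m=0$ this condition is also necessary.
\end{coro}
\begin{proof}
By \eqref{eq:parLS}, $a,b\ge0$ and $a+b=2\alpha_0\ge1$. For $m=0$, the conditions \eqref{eq:nec} become $\frac13\le\alpha_0\le1$ and $(2\alpha_0-1)(7\alpha_0-2)\ge0$.
\end{proof}

\begin{rema}
For $D=4$, the proof of Proposition \ref{prop:sub} only requires the case $(a,b)=(0,1)$ in dimension at most $5$, which is due to Mansfield \cite{Man}. This gives a second proof of Theorem \ref{th:LS} at $\alpha_0=\frac12$. For $\frac12<\alpha_0<1$, this argument does not reach the bound \eqref{eq:Dc}.
\end{rema}

\subsection{The hypergeometric and Veneziano amplitudes}

With the parameters \eqref{eq:parH}, one has $b+3a=4+6r$, and Theorem \ref{th:main} takes the following form.

\begin{coro}
Let $-1<r\le-\frac13$, $m^2\le\frac13$ and $D\ge4$. The hypergeometric amplitude is ghost-free in dimension $D$ if and only if
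\[
1+2r+m^2\ge0\qquad\text{and}\qquad (D-1)\big(1-(1+2r+m^2)^2\big)\le(2-3m^2)^2\,.
\]
\end{coro}

On the line $a=0$, the critical dimension is thus $1+(b+1)^2$ for $1\le b\le2$. This interpolates between the values $5$ and $10$ of \cite{Man}.

The Veneziano amplitude lies outside the half-plane $b+3a\le2$, but the contiguity relation brings it to the boundary. This proves, in dimensions $4$ and $5$, the range of masses found numerically in \cite{FT}.

\begin{coro}\label{cor:ven}
For $0\le m^2\le\frac13$, the Veneziano amplitude is ghost-free whenever $4\le D\le(10-8m^2)/(1+m^2)$. For $4\le D\le5$, it is ghost-free if and only if $-1\le m^2\le\frac13$.
\end{coro}
\begin{proof}
Here $a=1+m^2$ and $b=1-3m^2$. For $0\le m^2\le\frac13$, the linear factor in \eqref{eq:cont} has nonnegative coefficients, and $(a-1,b+1)$ are the parameters of Theorem \ref{th:LS} with $\alpha_0=1-m^2$. The first assertion follows by Lemma \ref{lem:cone}, and its bound is at least $\frac{11}2$. For $-1\le m^2\le0$ we have $a\ge0$ and $b\ge1$, so monotonicity reduces the claim to Theorem \ref{th:main} at $(a,b)=(0,1)$. Necessity follows from \eqref{eq:nec}.
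\end{proof}

\section{Outlook}\label{sec:out}

The critical dimension has been determined here for $b+3a\le2$. Outside this half-plane, our conditions are in general only sufficient.

On the line $a=0$, the formula $1+(b+1)^2$ also gives the correct value $26$ at $b=4$. It fails for $b>4$, since the left-hand side of \eqref{eq:depth2} at $h=c^2$ and $j=1$ has the sign of $b(4-b)$. We expect it to hold for $2<b<4$, but we have not proved this. More coefficients $\Phi_k(p)$ become negative as $b$ grows, so a multiplier of higher degree seems necessary.

For the Veneziano amplitude with $0\le m^2\le\frac13$, the scalar partial wave of $R_3$ requires $D\le(30-26m^2)/(3+m^2)$. It would be interesting to close the gap between this bound and Corollary \ref{cor:ven}.

The residues of the Coon amplitude are $q$-analogues of the $R_d$, whose zeros are in geometric progression up to a shift. Their positivity at all levels is known for small $q$ \cite{FT,BDSV}. For general $q$ it remains open, even in dimension four.

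\appendix
\section{Gegenbauer polynomials}\label{app}

Let $\lambda=(D-3)/2$ and $G_j=C_j^{(\lambda)}$. The following facts are classical \cite[\S4.7]{Sze}. The $G_j$ have positive leading coefficients and are orthogonal for the probability measure $\nu_D$ on $[-1,1]$ with density proportional to $(1-x^2)^{(D-4)/2}$. This measure is even, and
\begin{equation}\label{eq:mom}
\int x^2\,d\nu_D=\frac1{D-1}\,,\qquad \int x^4\,d\nu_D=\frac3{(D-1)(D+1)}\,.
\end{equation}
One has
\begin{equation}\label{eq:ode}
\mathcal L\,G_j=-j(j+n-1)\,G_j\,,\qquad \mathcal L=(1-x^2)\partial_x^2-nx\,\partial_x\,,
\end{equation}
and $\mathcal L$ is symmetric for $\nu_D$ on smooth functions. By Rodrigues' formula, there are constants $c_{j,D}>0$ such that, for every polynomial $P$,
\begin{equation}\label{eq:rod}
\int P\,G_j\,d\nu_D=c_{j,D}\int P^{(j)}\,d\nu_{D+2j}\,.
\end{equation}

\begin{lemm}\label{lem:cone}
If $P(x)$ is ghost-free in dimension $D$, then so are $xP(x)$ and $P(\rho x+\sigma)$ for $\rho\ge1$ and $\sigma\ge0$.
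\end{lemm}
\begin{proof}
The relations
\[
2(j+\lambda)\,xG_j=(j+1)G_{j+1}+(j+2\lambda-1)G_{j-1}\,,\qquad G'_{j+1}-G'_{j-1}=2(j+\lambda)G_j\,,
\]
with $G_{-1}=0$, show that $x$ and $\partial_x$ have nonnegative matrices in the basis $(G_j)$. The same is then true of $e^{\sigma\partial_x}$ and $\rho^{x\partial_x}$.
\end{proof}

\begin{lemm}\label{lem:sub}
Let $D\ge4$ be an integer and $0\le\rho\le1$. If $P(x)$ is ghost-free in dimension $D+1$, then $P(1-\rho+\rho x)$ is ghost-free in dimension $D$.
\end{lemm}
\begin{proof}
By Schoenberg's theorem \cite{Sch}, a polynomial $P$ is ghost-free in an integer dimension $D$ if and only if the kernel $P(u\cdot u')$ is positive semidefinite on the unit sphere of $\mathbb R^{D-1}$. It suffices to restrict this kernel from the unit sphere of $\mathbb R^D$ to the points $(\sqrt{1-\rho},\sqrt\rho\,u)$, where $u$ is a unit vector of $\mathbb R^{D-1}$.
\end{proof}

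\end{document}
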